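\documentclass{amsart}

\usepackage[hmargin=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand\R{{\mathbb R}}
\newcommand\Ex{{\mathbb E}}
\newcommand\DD{{\mathcal D}}
\newcommand\GG{{\mathcal G}}
\newcommand\KK{{\mathcal K}}
\newcommand\MM{{\mathcal M}}
\newcommand\PP{{\mathcal P}}
\newcommand\QQ{{\mathcal Q}}
\newcommand\XX{{\mathcal X}}
\newcommand\eps{{\varepsilon}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title[Heating rates for the orbit-averaged Landau equation]{Sharp heating rates for the orbit-averaged Landau equation in storage rings and rotating discs}
\author{Claude}
\date{Autonomous unpublished manuscript}
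\subjclass[2020]{35Q20, 82C40, 35B40, 35Q85}
\keywords{Landau equation; Coulomb potential; entropy dissipation; intrabeam scattering; viscous stirring}

\begin{document}

\begin{abstract}
We study the Landau equation with Coulomb potential averaged over linear oscillations, which models intrabeam scattering in storage rings and viscous stirring in rotating discs. For all data with finite second moment and entropy we construct global weak solutions. We prove that for every weak solution the three emittances of a bunch are of exact order $t^{1/3}$, and the velocity dispersions of a disc are of exact order $t^{1/4}$. This holds outside an explicit family of models, in which a conservation law forbids it. Such growth laws were previously derived from a Gaussian closure or from dimensional analysis. We also construct self-similar solutions and show that no solution becomes Gaussian. The proofs rest on a new scale-invariant inequality, by which the entropy dissipation controls the anisotropy of the Fourier transform.
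\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

The subject of this paper is the heating of a cloud of oscillating particles by its own Coulomb collisions. Collisions push the velocities at each point towards an isotropic Maxwellian. When the oscillations are incompatible with such a state, the cloud is expected to spread forever, and we want to know how fast.

There are two classical instances. In accelerator physics the effect is called intrabeam scattering \cite{Piw,BM}, and it limits the performance of hadron colliders. In astrophysics it is called viscous stirring \cite{SI,KI}, and it drives the random velocities of planetesimals.

\smallskip

We first describe the model. For $f=f(v)\ge0$, $v\in\R^3$, the Landau operator with Coulomb potential is
\begin{equation}\label{eq:Q}
Q(f)=\nabla\cdot\int_{\R^3}a(u)\,(f_*\nabla f-f\nabla f_*)\,dv_*=(a*f):\nabla^2f+8\pi f^2 .
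\end{equation}
Here $u=v-v_*$, a star denotes evaluation at $v_*$, and $a(u)=|u|^{-1}\Pi(u)$, with $\Pi(u)$ the orthogonal projection onto $u^\perp$.

Each particle has $n\in\{2,3\}$ modes of oscillation, a position $x\in\R^{2n-3}$ and a velocity $v\in\R^3$. Its normal coordinates and its actions are
$$
Z=(q_1,p_1,\dots,q_n,p_n)=M_s(x,v),\qquad J_j=\tfrac12(q_j^2+p_j^2),
$$
where $(M_s)_{s\in[0,1]}$ is one of the following two families of linear maps. In both cases $|\det M_s|=1$.

\smallskip\noindent
\emph{Bunch in a storage ring, $n=3$.} The parameter $s$ is the location along the ring, and
\begin{equation}\label{eq:ring}
\begin{aligned}
q_1&=\beta_1^{-1/2}(x_1-d\,v_3),&\qquad p_1&=\beta_1^{1/2}(v_1-d'v_3)+\alpha_1q_1,\\
q_2&=\beta_2^{-1/2}x_2,& p_2&=\beta_2^{1/2}v_2+\alpha_2q_2,\\
q_3&=x_3,& p_3&=v_3 .
\end{aligned}
\end{equation}
The coefficients $\beta_j>0$, $\alpha_j$, $d$, $d'$ are arbitrary continuous functions of $s$. Physically, $\alpha_j$ and $\beta_j$ are the Courant--Snyder functions, while $d$ and $d'$ are the dispersion and its slope multiplied by the Lorentz factor. This is the setting of Bjorken and Mtingwa \cite{BM}. We put
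$$
\theta:=d/\beta_1,\qquad \tau:=d'+\alpha_1d/\beta_1 .
$$

\smallskip\noindent
\emph{Horizontally uniform patch of a rotating disc, $n=2$.} Now $x$ is the height, and $v_1,v_2,v_3$ are the radial, vertical and azimuthal velocities relative to the circular motion. Nothing depends on $s$, and in suitable units
\begin{equation}\label{eq:disc}
(q_1,p_1,q_2,p_2)=(\theta v_3,\ v_1,\ x/\theta,\ v_2).
\end{equation}
The constant $\theta>0$ is twice the ratio of the angular velocity to the epicyclic frequency. It equals $2$ for a Keplerian disc and $1$ for a rigid rotation.

\smallskip

The torus $(\R/2\pi\mathbb Z)^n$ acts on $\R^{2n}$ by rotating the planes $(q_j,p_j)$. We write $\la\cdot\ra$ for the average over this action, and we call a function \emph{invariant} if it depends only on the actions. We also write $F^s:=F\circ M_s$. Collisions are much slower than oscillations, so the phases are taken to be uniformly distributed. The density $F_t(Z)$ is then invariant and obeys the \emph{orbit-averaged Landau equation}
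\begin{equation}\label{eq:main}
\partial_tF=\QQ(F):=\int_0^1\big\la Q(F^s)\circ M_s^{-1}\big\ra\,ds,\qquad F_{|t=0}=F_0 ,
\end{equation}
where $Q$ acts in $v$ at fixed $x$. The Coulomb logarithm is treated as a constant and absorbed in the unit of time.

For an invariant test function $\phi$, two integrations by parts turn $\int\QQ(F)\phi$ into
\begin{equation}\label{eq:Qphi}
\begin{aligned}
\QQ_\phi(F)&:=\int_0^1\!\!\iiint F^sF^s_*\,T_\phi\,dv\,dv_*\,dx\,ds,\\
T_\phi&:=\frac12a(u):(\nabla_v^2\phi^s+\nabla_v^2\phi^s_*)-\frac{2u}{|u|^3}\cdot(\nabla_v\phi^s-\nabla_v\phi^s_*).
\end{aligned}
\end{equation}
The \emph{emittances}, their sum and the entropy are
$$
\eps_j(F):=\int J_jF,\qquad E(F):=\sum_j\eps_j(F),\qquad H(F):=\int F\log F .
$$
In a disc, $\eps_1$ and $\eps_2$ are the squares of the radial and vertical velocity dispersions. Let $\PP$ be the set of invariant probability densities with $E$ and $H$ finite. Let $\GG\subset\PP$ be the set of Gaussians $G_\eps=\prod_j(2\pi\eps_j)^{-1}e^{-J_j/\eps_j}$. The quantity $e^{-H}$ measures the occupied phase-space volume, and Gibbs' inequality gives
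\begin{equation}\label{eq:gibbs}
e^{-H(F)}\le(2\pi e)^n\,\eps_1(F)\cdots\eps_n(F).
\end{equation}

We next define the entropy dissipation. Let $\XX$ be the set of nonnegative $f\in L^1\cap L^2(\R^3)$ such that $\sqrt f\in H^1_{loc}$ and
$$
I(f):=\iint ff_*\frac{|\Pi(u)w|^2}{|u|}\,dv\,dv_*<\infty,\qquad w:=\frac{\nabla f}f\,\mathbf 1_{f>0}.
$$
We set
$$
D(f):=\frac12\iint ff_*\frac{|\Pi(u)(w-w_*)|^2}{|u|}\,dv\,dv_*,\qquad
\DD(F):=\int_0^1\!\!\int D\big(F^s(x,\cdot)\big)\,dx\,ds,
$$
with the conventions $D(f)=\infty$ if $f\notin\XX$ and $\DD(F)=\infty$ if $F\notin L^2$. Formally, $\frac d{dt}H(F_t)=-\DD(F_t)$.

\subsection{Known results}

Piwinski \cite{Piw} computed the rates $d\eps_j/dt$ for a Gaussian beam. In a ring with constant coefficients and $\tau=0$, the number $\theta$ is the ratio of the beam energy to the transition energy. He found that an equilibrium exists below transition, whereas above transition the conservation laws allow all three emittances to grow. Bjorken and Mtingwa \cite{BM} treated variable coefficients. They showed that the phase-space volume of a Gaussian beam increases unless its velocities are isotropic at every $s$. See \cite{LN} for the derivation from the Landau operator, \cite{Wei} for the long time evolution and \cite{Wol} for a recent survey. Non-Gaussian beams have been studied by numerical methods and by richer ansatzes \cite{ZBB,WPTD}.

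For discs, the stirring rates are also computed for a Gaussian, that is for Rayleigh distributed eccentricities and inclinations \cite{HPB,SI}. The law $t^{1/4}$ for the velocity dispersion follows from dimensional analysis and is observed in $N$-body simulations \cite{KI}.

In both cases the exponent is predicted by the scaling
\begin{equation}\label{eq:scaling}
F_t(Z)\longmapsto T\,F_{Tt}(T^{1/(2n)}Z),\qquad T>0,
\end{equation}
which preserves \eqref{eq:main} and the mass. This argument presupposes that the solution keeps a nondegenerate shape. It does not exclude, for example, a dense core together with a halo that carries the emittances. We know of no earlier proof of the growth laws for solutions of \eqref{eq:main}, and of no existence theory for this equation.

On the mathematical side, Villani \cite{Vil} built weak solutions of the spatially homogeneous Landau equation from the entropy dissipation, and Guillen and Silvestre \cite{GS} proved that its smooth solutions do not blow up. Desvillettes \cite{Des} showed that $D(f)+1$ controls a weighted Fisher information; see also \cite{Ji}. The constants in these estimates depend on the mass, energy and entropy of $f$. For \eqref{eq:main} these are local quantities, on which we have no pointwise control. Related models are the homoenergetic Landau equation \cite{CGN} and the Vlasov--Fokker--Planck equation for stored beams \cite{CH}.

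\subsection{Statement of the main results}

\begin{definition}[Weak solutions]\label{def:weak}
A weakly $L^1$-continuous map $F:[0,\infty)\to\PP$ with $F\in L^2_{loc}([0,\infty);L^2)$ is a weak solution of \eqref{eq:main} if:
\begin{enumerate}[(i)]
\item for all invariant $\phi\in C_c^\infty$ and all $t\ge t_0\ge0$,
\begin{equation}\label{eq:weak}
\int F_t\,\phi-\int F_{t_0}\phi=\int_{t_0}^t\QQ_\phi(F_{t'})\,dt';
\end{equation}
\item for $t_0=0$ and almost every $t_0>0$, and for all $t\ge t_0$,
\begin{equation}\label{eq:H}
H(F_t)+\int_{t_0}^t\DD(F_{t'})\,dt'\le H(F_{t_0}).
\end{equation}
\end{enumerate}
\end{definition}

The integrals in \eqref{eq:weak} converge absolutely by Lemma~\ref{lem:K} below.

\begin{definition}
A disc is \emph{exceptional} if $\theta=1$. A ring is \emph{exceptional} if
\begin{equation}\label{eq:exc}
\tau\equiv0,\qquad \beta_1/\beta_2\ \text{is constant},\qquad \beta_1(1-\theta^2)\ \text{is a nonnegative constant}.
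\end{equation}
\end{definition}

A ring with constant coefficients above transition is thus not exceptional. Neither is a ring with alternating gradient focusing, where $\beta_1/\beta_2$ varies, whatever the energy.

\begin{thm}[Sharp heating rate]\label{thm:rate}
Suppose that the model is not exceptional. Then every $F_0\in\PP$ is the initial datum of a global weak solution. Moreover there are $\kappa,C>0$, depending only on $(M_s)$, such that every weak solution satisfies
\begin{equation}\label{eq:bounds}
\forall\,t\ge0,\qquad e^{-H(F_t)}\ge e^{-H(F_0)}+\kappa t,\qquad E(F_t)\le2E(F_0)+Ct^{1/n},
\end{equation}
and, for each $j=1,\dots,n$,
\begin{equation}\label{eq:rate}
\forall\,t\ge E(F_0)^n,\qquad C^{-1}t^{1/n}\le\eps_j(F_t)\le Ct^{1/n}.
\end{equation}
\end{thm}

The hypothesis is necessary: in an exceptional model no solution satisfies \eqref{eq:rate} for all $j$ (Remark~\ref{rem:sharp}). The proof also applies to the Gaussian closure, which therefore predicts the emittances correctly up to a constant factor for $t\ge E(F_0)^n$. Our second result shows that it never predicts the exact shape.

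\begin{thm}[Shape of solutions]\label{thm:shape}
Suppose that the model is not exceptional.
\begin{enumerate}[(1)]
\item There is $\Gamma\in\PP\setminus\GG$ such that $(1+t)^{-1}\Gamma\big((1+t)^{-1/(2n)}Z\big)$ is a weak solution.
\item There is $\delta_0>0$, depending only on $(M_s)$, such that every weak solution satisfies
$$
\forall\,T\ge E(F_0)^n,\qquad\frac1T\int_T^{2T}\operatorname{dist}_{L^1}(F_t,\GG)\,dt\ge\delta_0 .
$$
\end{enumerate}
\end{thm}

We take \eqref{eq:main} as the model and do not justify the averaging. We prove neither uniqueness nor convergence to a self-similar profile. The constants $\kappa$ and $\delta_0$ come from compactness arguments and are not explicit.

\subsection{Organisation of the paper}
Section~\ref{sec:diss} establishes the inequality $\DD(F)\ge\kappa\|F\|_{L^2}^2$ (Theorem~\ref{thm:coer}), on which everything else depends. In Section~\ref{sec:proof} we derive the growth estimates, construct solutions and prove Theorems~\ref{thm:rate} and~\ref{thm:shape}. Unless stated otherwise, constants depend only on $(M_s)$.

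\section{The entropy dissipation}\label{sec:diss}

The aim of this section is the following inequality.

\begin{thm}\label{thm:coer}
If the model is not exceptional, there is $\kappa>0$ such that every nonnegative invariant $F\in L^1\cap L^2(\R^{2n})$ satisfies
$$
\DD(F)\ge\kappa\,\|F\|_{L^2}^2 .
$$
\end{thm}

\begin{rem}
The two sides have the same behaviour under dilations and under multiplication by constants. No such bound holds at fixed $(s,x)$, since $D$ vanishes on Maxwellians.
\end{rem}

We first show that, when $D(f)$ is small compared with $\|f\|_{L^2}^2$, the measure $|\hat f(k)|^2dk$ is almost uniformly distributed in direction. We then show that an invariant function cannot have this property for all $s$. The Fourier transform is normalised to be unitary.

\subsection{An isotropy inequality}

Spherical harmonics are taken real and are extended to $\R^3\setminus\{0\}$ as homogeneous functions of degree $0$. Identity \eqref{eq:ID} below is classical for smooth functions.

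\begin{prop}\label{prop:iso}
Every $f\in\XX$ satisfies
\begin{equation}\label{eq:ID}
I(f)=D(f)+8\pi\|f\|_{L^2}^2 .
\end{equation}
If $Y$ is a spherical harmonic of even degree $\ell\ge2$, there is $C_Y$ such that for all $f\in\XX$ and $0<\delta<1/2$,
\begin{equation}\label{eq:iso}
\Big|\int Y(k)|\hat f(k)|^2\,dk\Big|\le C_Y\Big(\delta\|f\|_{L^2}^2+\frac{|\log\delta|}{\delta}\,D(f)\Big).
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:iso}]
The proof has four steps, in which constants may depend on $Y$.

\medskip\noindent{\it Step 1. Reduction to compact support.}
Put $V(f)(v,v_*):=2\sqrt{f_*}\,a(u)^{1/2}\nabla\sqrt f$. Then
\begin{equation}\label{eq:V}
I(f)=\|V(f)\|^2_{L^2(\R^6)},\qquad D(f)=\tfrac12\|V(f)(v,v_*)-V(f)(v_*,v)\|_{L^2(\R^6)}^2 .
\end{equation}
Let $\chi_R=\chi(\cdot/R)$ be a standard cutoff. We have
$$
V(\chi_R^2f)=\chi_R\chi_{R*}V(f)+2\chi_{R*}\sqrt{ff_*}\,a^{1/2}\nabla\chi_R .
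$$
Since $\iint ff_*/|u|<\infty$, this tends to $V(f)$ in $L^2$ as $R\to\infty$. All the terms of \eqref{eq:ID} and \eqref{eq:iso} therefore pass to the limit, and we may assume that $f$ has compact support.

Then $\sqrt f\in H^1$, so $f\in L^3$ and $\nabla f\in L^{3/2}$. Expanding the square gives $I(f)-D(f)=\int\nabla f\cdot(a*\nabla f)$. This equals $8\pi\|f\|_{L^2}^2$, because $\partial_i\partial_ja_{ij}$ is $-8\pi$ times the Dirac mass. The integration by parts is justified by mollification and Young's inequality, as $a\in L^{3/2}_{loc}$.

\medskip\noindent{\it Step 2. A representation formula.}
The vector field $X(u):=|u|^{-1}\nabla Y(u)$ is odd, orthogonal to $u$ and bounded by $C|u|^{-2}$. It has no flux through spheres centred at the origin, so in the sense of distributions
$$
\nabla\cdot X=-\ell(\ell+1)\ \mathrm{p.v.}\,|u|^{-3}Y(u).
$$
The Fourier transform of $\mathrm{p.v.}\,|u|^{-3}Y(u)$ is a nonzero multiple of $Y$ \cite[Chapter III, Theorem 5]{Stein}. Hence, for some constant $c_\ell$,
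$$
\int Y|\hat f|^2=2c_\ell\int\nabla f\cdot(X*f)=c_\ell\iint ff_*\,X(u)\cdot(w-w_*),
$$
where we used mollification again, with $X\in L^1_{loc}$. As $X(u)\perp u$,
\begin{equation}\label{eq:rep}
\Big|\int Y|\hat f|^2\Big|\le C\iint ff_*\frac{|\Pi(u)(w-w_*)|}{|u|^2}.
\end{equation}
A direct use of the Cauchy--Schwarz inequality would produce the divergent integral $\iint ff_*|u|^{-3}$. We shall cut it at the local length $\delta/|w(v)|$ and use maximal functions, in the manner of Hedberg \cite{Hed}.

\medskip\noindent{\it Step 3. The truncated integral.} We claim that
\begin{equation}\label{eq:far}
\iint_{|u||w|>\delta}\frac{ff_*}{|u|^3}\le I(f)+C|\log\delta|\,\|f\|_{L^2}^2 .
\end{equation}
Let $\MM$ be the Hardy--Littlewood maximal operator and $f^\sharp:=(\MM f^{3/2})^{2/3}$. Then $\MM f\le f^\sharp$, and $\|f^\sharp\|_{L^2}\le C\|f\|_{L^2}$ by the maximal theorem in $L^{4/3}$.

Since $I(f)=\iint ff_*|u|^{-3}|u\times w|^2$, the region $|u\times w|>1$ contributes at most $I(f)$. For the rest, fix $v$ with $w\ne0$ and put $r=1/|w|$. The region $\delta r<|u|\le r$ is covered by $C|\log\delta|$ dyadic shells, and on each of them $\int f_*|u|^{-3}dv_*\le C\MM f(v)$.

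What remains is the union over $i\ge0$ of the sets
$$
A_i=\{v_*:\ 2^ir<|u|\le2^{i+1}r,\ \ |u\times w|\le1\}.
$$
The set $A_i$ lies in a cylinder of radius $r$. It thus fills a fraction at most $C4^{-i}$ of the ball $B(v,2^{i+1}r)$, and H\"older's inequality gives
$$
\int_{A_i}f_*|u|^{-3}\,dv_*\le C4^{-i/3}f^\sharp(v).
$$
We sum over $i$, multiply by $f(v)$ and integrate to obtain \eqref{eq:far}.

\medskip\noindent{\it Step 4. Conclusion.}
By symmetry, the region $|u|\max(|w|,|w_*|)\le\delta$ contributes to the integral in \eqref{eq:rep} at most
$$
2\int f|w|\int_{|u|\le\delta/|w|}\frac{f_*}{|u|^2}\,dv_*\,dv\le C\delta\int f\,\MM f\le C\delta\|f\|_{L^2}^2 .
$$
By the Cauchy--Schwarz inequality, symmetry, \eqref{eq:far} and \eqref{eq:ID}, its complement contributes at most
$$
C\,D(f)^{1/2}\big(D(f)+|\log\delta|\,\|f\|_{L^2}^2\big)^{1/2}.
$$
Young's inequality now gives \eqref{eq:iso}.
\end{proof}

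\subsection{Averaging properties}

Let $\zeta=(\xi_1,\eta_1,\dots,\xi_n,\eta_n)$ be the variable dual to $Z$, and $r_j:=|(\xi_j,\eta_j)|$. Define $k_s(\zeta)\in\R^3$ by $\zeta\cdot M_s(0,v)=k_s(\zeta)\cdot v$. From \eqref{eq:ring} and \eqref{eq:disc},
\begin{equation}\label{eq:k}
k_s(\zeta)=
\begin{cases}
\big(\sqrt{\beta_1}\,\eta_1,\ \sqrt{\beta_2}\,\eta_2,\ \eta_3-\sqrt{\beta_1}(\theta\xi_1+\tau\eta_1)\big)&\text{for a ring},\\
(\eta_1,\ \eta_2,\ \theta\xi_1)&\text{for a disc}.
\end{cases}
\end{equation}
In both cases, for every $s$,
\begin{equation}\label{eq:nonzero}
k_s\neq0\quad\text{almost everywhere on the torus orbit of any }\zeta\ne0 .
\end{equation}
If $F\in L^2$ is invariant, so is $\hat F$. Plancherel's theorem in $x$ and a linear change of variables then give, for any nonnegative or bounded function $\psi$,
\begin{equation}\label{eq:planch}
\iint\psi(k)\,\big|\widehat{F^s(x,\cdot)}(k)\big|^2dk\,dx=\int\psi(k_s(\zeta))|\hat F(\zeta)|^2d\zeta=\int\la\psi\circ k_s\ra|\hat F|^2d\zeta .
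\end{equation}

\begin{lem}\label{lem:K}
Let $p=2n/(n+1)$. For invariant $F\in L^1\cap L^2$ and invariant smooth $\phi$ with bounded Hessian,
$$
|\QQ_\phi(F)|\le C\|\nabla^2\phi\|_{L^\infty}\|F\|_{L^p}^2\le C\|\nabla^2\phi\|_{L^\infty}\|F\|_{L^1}^{2/n}\|F\|_{L^2}^{2-2/n},
$$
and the integral \eqref{eq:Qphi} converges absolutely. In particular $\QQ_\phi$ is a quadratic form which is continuous for the $L^p$ norm.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:K}]
We first show that
\begin{equation}\label{eq:avg}
\la|k_s|^{-2}\ra\le C(r_1\cdots r_n)^{-2/n}.
\end{equation}
For a disc we have $|k|^2\ge c(r_1^2+\eta_2^2)$, and $\la(r_1^2+\eta_2^2)^{-1}\ra=r_1^{-1}(r_1^2+r_2^2)^{-1/2}\le(r_1r_2)^{-1}$.

For a ring we use $|k|^{-2}\le\prod_j|k_j|^{-e_j}$, where $e_j\ge0$ and $e_1+e_2+e_3=2$, and we average over the third angle first. The integral $\int_0^{2\pi}|\sin\varphi-b|^{-e}d\varphi$ is bounded uniformly in $|b|\le1/2$ if $e<1$, and uniformly in $b\in\R$ if $e<1/2$. Let $\Lambda=1+\max_s\sqrt{\beta_1}(|\theta|+|\tau|)$. If $r_3\ge2\Lambda r_1$, the choice $e_j=2/3$ gives \eqref{eq:avg}. If $r_3<2\Lambda r_1$, the choice $(8/9,2/3,4/9)$ gives
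$$
\la|k_s|^{-2}\ra\le C(r_1r_2r_3)^{-2/3}(r_3/r_1)^{2/9},
$$
which again implies \eqref{eq:avg}.

Now $|T_\phi|\le C\|\nabla^2\phi\|_{L^\infty}|u|^{-1}$. Replacing $F$ by $|F|$, it suffices to bound
$$
\iiint\frac{F^sF^s_*}{|u|}\,dv\,dv_*\,dx=4\pi\int\la|k_s|^{-2}\ra|\hat F|^2\le C\big\|(r_1\cdots r_n)^{-1/n}\hat F\big\|_{L^2}^2 .
$$
By the Hardy--Littlewood--Sobolev inequality, the multiplier $r_j^{-1/n}$ maps $L^p(\R^2)$ to $L^2(\R^2)$. Since $p\le2$, Minkowski's inequality lets us apply this in each plane in turn, and the right-hand side is at most $C\|F\|_{L^p}^2$. The second bound of the lemma is H\"older's inequality.
\end{proof}

\subsection{Isotropic invariant measures}

\begin{lem}\label{lem:rigid}
Let $\nu$ be a probability measure on the unit sphere of $\R^{2n}$ which is invariant under the torus. Suppose that, for every $s$, the law of $k_s/|k_s|$ under $\nu$ is uniform on $\mathbb S^2$. Then the model is exceptional.
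\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
We write $\Ex$ for the expectation under $\nu$ and $k_s=(k_1,k_2,k_3)$. The hypothesis implies that $k_1\ne0$ almost surely, and that $k_2/k_1$ and $k_3/k_1$ follow the standard Cauchy law. In particular $r_1>0$ almost surely. We write $(\xi_1,\eta_1)=r_1(\cos\varphi,\sin\varphi)$. By invariance, $\varphi$ is uniform and independent of $r_1$ and of the other coordinates.

For a disc, $k_3/k_1=\theta\cot\varphi$ is a Cauchy variable of scale $\theta$, so $\theta=1$. From now on we consider a ring.

\medskip\noindent{\it Step 1. The first two conditions.}
We have $k_2/k_1=\sqrt{\beta_2/\beta_1}\,\eta_2/\eta_1$, and the law of $\eta_2/\eta_1$ does not depend on $s$. Hence $\beta_1/\beta_2$ is constant. Next,
$$
\frac{k_3}{k_1}=-\tau+W,\qquad W:=\frac{b-\theta\cos\varphi}{\sin\varphi},\qquad b:=\frac{\varrho}{\sqrt{\beta_1}},\qquad\varrho:=\frac{\eta_3}{r_1}.
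$$
The change $\varphi\mapsto-\varphi$ shows that the law of $W$ is symmetric. Thus $\tau=0$ and $W$ is a standard Cauchy variable.

\medskip\noindent{\it Step 2. An identity for the law of $b$.}
Fix $s$. For $y>|\theta|$ put $z=y^2-\theta^2$ and $B=\max(|b|,|\theta|)$. We claim that
\begin{equation}\label{eq:jensen}
\frac1{2\pi}\int_0^{2\pi}\log|b-\theta\cos\varphi+iy\sin\varphi|\,d\varphi=\log\frac{B+\sqrt{B^2+z}}2 .
\end{equation}
The left-hand side is even in $b$ and in $\theta$. It is therefore the mean, over the unit circle, of the logarithm of the modulus of the polynomial
$$
\tfrac12(|\theta|+y)\,\omega^2+|b|\,\omega+\tfrac12(|\theta|-y).
$$
The roots are $(-|b|\pm\sqrt{b^2+z})/(|\theta|+y)$. Their product has modulus at most $1$, and the larger modulus exceeds $1$ exactly when $|b|>|\theta|$. Jensen's formula gives \eqref{eq:jensen}.

Differentiating \eqref{eq:jensen} in $y$ and dividing by $y$, we get
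$$
\frac1{2\pi}\int_0^{2\pi}\frac{d\varphi}{W^2+y^2}=\frac1z\Big(1-\frac B{\sqrt{B^2+z}}\Big).
$$
For a standard Cauchy variable, $\Ex(W^2+y^2)^{-1}=1/(y(1+y))$. Therefore
\begin{equation}\label{eq:B}
\Ex\frac B{\sqrt{B^2+z}}=\frac1y-\frac{1-\theta^2}{y(1+y)}=\frac1{\sqrt z}-\frac{1-\theta^2}z+O(z^{-3/2})\qquad(z\to\infty).
\end{equation}

\medskip\noindent{\it Step 3. The third condition.}
Multiplying \eqref{eq:B} by $\sqrt z$ and using monotone convergence, we find $\Ex B=1$. Let $h(r):=r-r/\sqrt{1+r^2}$, so that $0\le h(r)\le r^3$ for $r\ge0$. Then \eqref{eq:B} says that $z\,\Ex\,h(B/\sqrt z)\to1-\theta^2$. Replacing $B$ by $|b|$ changes this quantity by at most $|\theta|^3z^{-1/2}$. With $R^2=\beta_1z$ we obtain
$$
\beta_1(s)\big(1-\theta(s)^2\big)=\lim_{R\to\infty}R^2\,\Ex\,h(|\varrho|/R).
$$
The right-hand side is nonnegative and independent of $s$. This proves \eqref{eq:exc}.
\end{proof}

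\subsection{Proof of Theorem~\ref{thm:coer}}

Suppose that the inequality fails. As $\DD$ is homogeneous of degree two, there are nonnegative invariant $F_m\in L^1\cap L^2$ with $\|F_m\|_{L^2}=1$ and $\DD(F_m)\to0$. As in the construction of H-measures \cite{Tar}, let $\nu_m$ be the image of $|\hat F_m|^2d\zeta$ under $\zeta\mapsto\zeta/|\zeta|$. Along a subsequence, $\nu_m$ converges weakly to an invariant probability measure $\nu$.

Let $Y$ be a spherical harmonic of even degree $\ell\ge2$. We integrate \eqref{eq:iso} in $(s,x)$ and use \eqref{eq:planch}:
$$
\int_0^1\Big|\int Y(k_s)\,d\nu_m\Big|\,ds\le C_Y\Big(\delta+\frac{|\log\delta|}\delta\,\DD(F_m)\Big).
$$
The function $Y\circ k_s$ is bounded, and it is continuous outside $\{k_s=0\}$, which is $\nu$-null by \eqref{eq:nonzero}. Letting $m\to\infty$ and then $\delta\to0$, we get $\int Y(k_s)\,d\nu=0$ for almost every $s$. This integral is continuous in $s$ by dominated convergence, so it vanishes for every $s$.

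It also vanishes for odd harmonics, because $-\mathrm{Id}$ belongs to the torus. Hence $k_s/|k_s|$ is uniformly distributed for every $s$. By Lemma~\ref{lem:rigid} the model is exceptional, a contradiction. \qed

\section{Proof of the main results}\label{sec:proof}

We begin by observing that \eqref{eq:weak} extends to $\phi=J_j$. Indeed, for a radial cutoff $\chi$ the functions $J_j\chi(Z/R)$ have uniformly bounded Hessians, and Lemma~\ref{lem:K} allows dominated convergence. In particular the emittances of a weak solution are continuous in time.

\begin{rem}\label{rem:sharp}
Suppose that the model is exceptional. Take $\phi=J_1+J_2$ for a disc, and
$$
\phi=J_1+\frac{\beta_1}{\beta_2}J_2+\beta_1(1-\theta^2)J_3
$$
for a ring. The coefficients are nonnegative constants, and $\nabla_v^2\phi^s$ is a multiple of the identity, so $T_\phi=0$. Thus $\int F_t\phi$ is conserved and $\eps_1,\eps_2$ stay bounded.
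\end{rem}

From now on the model is not exceptional. Theorem~\ref{thm:coer}, Jensen's inequality and Lemma~\ref{lem:K} give, for $F\in\PP$ with $\DD(F)<\infty$,
\begin{equation}\label{eq:key}
\DD(F)\ge\kappa\|F\|_{L^2}^2\ge\kappa\,e^{H(F)},\qquad|\QQ_\phi(F)|\le C\|\nabla^2\phi\|_{L^\infty}\DD(F)^{1-1/n}.
\end{equation}

\subsection{Growth estimates}

\begin{prop}\label{prop:growth}
Let $F:[0,T^*)\to\PP$ satisfy condition (ii) of Definition~\ref{def:weak}, and \eqref{eq:weak} for $\phi=J_1,\dots,J_n$. Then \eqref{eq:bounds} and \eqref{eq:rate} hold for $t<T^*$, and
\begin{equation}\label{eq:dyadic}
\int_{t/2}^t\DD(F_{t'})\,dt'\le\log\frac{C\,E(F_t)^n}t\qquad(0<t<T^*).
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
Call $t_0$ admissible if \eqref{eq:H} holds from $t_0$, and let $h(t)$ be the infimum of $H(F_{t_0})$ over admissible $t_0\le t$. Then $h$ is nonincreasing and $h(t)\ge H(F_t)$, with equality at admissible times. By \eqref{eq:H} and \eqref{eq:key}, $h'\le-\kappa e^h$ almost everywhere. The nondecreasing function $e^{-h}$ thus has derivative at least $\kappa$ almost everywhere. This proves the first bound in \eqref{eq:bounds}.

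In particular $H(F_{t_0})\le-\log(\kappa t_0)$, while $-H(F_t)\le\log(CE(F_t)^n)$ by \eqref{eq:gibbs}. Inserting both in \eqref{eq:H} and letting $t_0\downarrow t/2$ through admissible times gives \eqref{eq:dyadic}.

Fix $t$. Put $\bar E:=\max_{t'\le t}E(F_{t'})$, $y:=\bar E\,t^{-1/n}$ and $t_i:=2^{-i}t$. By \eqref{eq:dyadic},
$$
\int_{t_{i+1}}^{t_i}\DD(F_{t'})\,dt'\le\log(C2^iy^n)\le C(i+1)\log(2+y).
$$
We use \eqref{eq:weak} with $\phi=\sum_jJ_j$, then \eqref{eq:key} and H\"older's inequality on each $[t_{i+1},t_i]$:
$$
\begin{aligned}
\bar E&\le E(F_0)+C\sum_{i\ge0}t_i^{1/n}\big((i+1)\log(2+y)\big)^{1-1/n}\\
&\le E(F_0)+Ct^{1/n}\log(2+y)\le E(F_0)+\tfrac12\bar E+C't^{1/n}.
\end{aligned}
$$
This is the second bound in \eqref{eq:bounds}, and it gives the upper bound in \eqref{eq:rate}. Finally, \eqref{eq:gibbs} yields $\kappa t\le C\eps_j(F_t)E(F_t)^{n-1}$, from which the lower bound follows.
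\end{proof}

\subsection{Compactness properties}

We shall use twice the following consequence of Chebyshev's inequality.

\smallskip\noindent
$(*)$ \emph{On a finite measure space, let $g_m\ge0$ be bounded in $L^1$. Suppose that, at almost every point, $h_m\to0$ along every subsequence on which $g_m$ is bounded. Then $h_m\to0$ in measure.}

\smallskip\noindent
Indeed, for each $L$ we have $h_m\mathbf 1_{g_m\le L}\to0$ almost everywhere, and $\{g_m>L\}$ has measure at most $C/L$.

The next proof adapts the compactness argument of Lions \cite{Lions}. Invariance under the torus takes the place of velocity averaging.

\begin{lem}\label{lem:compact}
For each $L$, the set $\KK_L:=\{F\in\PP:\ E(F)\le L,\ \DD(F)\le L\}$ is compact in $L^1$. On this set $\DD$ is lower semicontinuous, while $H$ and the forms $\QQ_\phi$ are continuous.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:compact}]
Let $F_m\in\KK_L$. By \eqref{eq:key} the sequence is bounded in $L^2$. After extraction it converges weakly in $L^1$ and $L^2$ to some $F\in\PP$ with $E(F)\le L$. We write $y=(s,x)$, $f_m^y=F_m^s(x,\cdot)$ and $f^y=F^s(x,\cdot)$. By \eqref{eq:ID}, the functions $g_m(y):=\|f_m^y\|_{L^2}^2+I(f^y_m)$ are bounded in $L^1(dy)$.

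\medskip\noindent{\it Step 1. Weak convergence at fixed $y$.}
By \eqref{eq:planch},
$$
\int\|f_m^y-f^y\|_{H^{-1}}^2dy=\int\sigma\,|\hat F_m-\hat F|^2d\zeta,\qquad\sigma:=\int_0^1\big\la(1+|k_s|^2)^{-1}\big\ra\,ds .
$$
On the unit sphere, the continuous functions $\zeta\mapsto\sigma(R\zeta)$ decrease to $0$ as $R\to\infty$, by \eqref{eq:nonzero}. Dini's theorem shows that $\sigma$ vanishes at infinity. Moreover $\hat F_m-\hat F$ tends to $0$ pointwise and is bounded in $L^2\cap L^\infty$. So the integral tends to $0$. After a further extraction, $f_m^y\to f^y$ in $H^{-1}$ for almost every $y$.

\medskip\noindent{\it Step 2. Strong convergence at fixed $y$.}
Fix such a $y$, with $f^y\in L^1\cap L^2$, and omit it from the notation. We claim that, along any subsequence on which $g_m$ is bounded,
\begin{equation}\label{eq:fixed}
f_m\to f\ \text{ in }L^1_{loc},\qquad D(f)\le\liminf D(f_m).
\end{equation}
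This is clear if $f=0$, since $f_m\ge0$. Otherwise choose a cutoff $0\le\chi\le1$ with $\chi f\ne0$, and let $\tilde a(u):=\min(1,|u|^2)\,a(u)$. Then $a*f_m\ge\tilde a*(\chi f_m)$. As $\tilde a$ is Lipschitz, the right-hand side converges locally uniformly to $\tilde a*(\chi f)$. This continuous matrix is positive definite everywhere, because $\chi f$ is not concentrated on a line.

Since $I(f_m)=4\int(a*f_m)\nabla\sqrt{f_m}\cdot\nabla\sqrt{f_m}$, the functions $\sqrt{f_m}$ are bounded in $H^1$ of each ball for large $m$. They converge to $\sqrt f$, strongly in $L^2_{loc}$ and weakly in $H^1_{loc}$. Hence $V(f_m)$, which is bounded in $L^2(\R^6)$, converges weakly to $V(f)$. So $f\in\XX$, and \eqref{eq:V} gives \eqref{eq:fixed}.

\medskip\noindent{\it Step 3. Conclusion.}
By $(*)$, the functions $y\mapsto\|f_m^y-f^y\|_{L^1(|v|\le R)}$ tend to $0$ in measure on $\{|x|\le R\}$. They are bounded in $L^2(dy)$, so they tend to $0$ in $L^1$ of that set. With the bound on $E$, we get $F_m\to F$ in $L^1$.

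For every $\epsilon>0$, \eqref{eq:fixed} implies $D(f^y)\le\liminf\big(D(f_m^y)+\epsilon g_m(y)\big)$ for almost every $y$. Fatou's lemma and $\epsilon\to0$ give $\DD(F)\le\liminf\DD(F_m)$.

Finally, $F_m\to F$ in $L^p$ by interpolation, so $\QQ_\phi(F_m)\to\QQ_\phi(F)$ by Lemma~\ref{lem:K}. The bounds on $E$ and on the $L^2$ norm make $F_m\log F_m$ uniformly integrable and tight, so $H(F_m)\to H(F)$.
\end{proof}

Let $\phi_1,\phi_2,\dots$ enumerate the functions $J_1^{m_1}\cdots J_n^{m_n}e^{-|Z|^2/2}$ with integers $m_j\ge0$. Averaging Hermite expansions over the torus shows that their span is dense in the space of invariant Schwartz functions.

\begin{lem}\label{lem:stab}
Let $F^m:[t_1,t_2]\to\PP$ be such that $E(F^m_t)$, $H(F^m_t)$ and $\int_{t_1}^{t_2}\DD(F^m_t)\,dt$ are bounded above uniformly. Suppose that, for each $i$, \eqref{eq:weak} holds with $\phi=\phi_i$ for all large $m$. Then along a subsequence:
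\begin{enumerate}[(a)]
\item $F^m_t\rightharpoonup F_t$ in $L^1$ for every $t$, where $F:[t_1,t_2]\to\PP$ is weakly continuous and satisfies \eqref{eq:weak} for all invariant $\phi\in C_c^\infty$;
\item $F^m_t\to F_t$ in $L^1$ and $H(F^m_t)\to H(F_t)$ for almost every $t$;
\item $H(F_t)+\int_{t_0}^t\DD(F)\le\liminf\big(H(F^m_t)+\int_{t_0}^t\DD(F^m)\big)$ for all $t_0\le t$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
By \eqref{eq:key}, $\QQ_{\phi_i}(F^m)$ is bounded in $L^{n/(n-1)}(t_1,t_2)$. The functions $t\mapsto\int F^m_t\phi_i$ are thus equicontinuous. The Dunford--Pettis and Arzel\`a--Ascoli theorems give a weakly continuous $F$ such that $F_t^m\rightharpoonup F_t$ for every $t$.

We apply $(*)$ with $g_m(t)=\DD(F^m_t)$. By Lemma~\ref{lem:compact}, the quantities $\|F^m_t-F_t\|_{L^1}$, $H(F^m_t)-H(F_t)$ and $\QQ_{\phi_i}(F^m_t)-\QQ_{\phi_i}(F_t)$ tend to $0$ in measure. This gives (b) after extraction. The last quantity is uniformly integrable in $t$, so \eqref{eq:weak} holds in the limit for every $\phi_i$, and then for every $\phi$ by density.

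Lemma~\ref{lem:compact} also gives $\DD(F_t)\le\liminf\DD(F^m_t)$ for every $t$. Then (c) follows from Fatou's lemma and the weak lower semicontinuity of $H$ on sets where $E$ is bounded.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}

The estimates are contained in Proposition~\ref{prop:growth}, so it remains to construct a solution. A regularisation of the kernel would break the scaling behind Theorem~\ref{thm:coer}. We use instead the entropy-based moment closures of Levermore \cite{Lev}, which keep the exact dissipation.

\medskip\noindent{\it Step 1. The exponential families.}
Let $V_N$ be the span of $1,J_1,\dots,J_n,\phi_1,\dots,\phi_N$, with any norm, and let
$$
\GG_N:=\Big\{e^g:\ g\in V_N,\ \int e^g=1\Big\}.
$$
Thus $\GG_0=\GG$. The integral $\int e^g$ is finite exactly on the open set where the coefficients of all the $J_j$ are negative. For $F\in\PP$, let $\mathbf m(F)\in\R^{n+N}$ be the vector of its moments against $J_1,\dots,J_n,\phi_1,\dots,\phi_N$.

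On $\GG_N$, the Jacobian of $\mathbf m$ is a positive definite covariance matrix. The map is also injective there, since equal moments imply $\int(e^g-e^{g'})(g-g')=0$. So $\mathbf m$ is a diffeomorphism of $\GG_N$ onto an open set $\Omega_N$.

We need the following observation. If $\|g_m\|\to\infty$ and $\int e^{g_m}=O(\|g_m\|)$, then any limit $\omega$ of $g_m/\|g_m\|$ is negative almost everywhere. Indeed, if $\omega$ were positive somewhere, $\int e^{g_m}$ would grow exponentially in $\|g_m\|$. So $\omega\le0$, and $\omega$ is a nonzero real analytic function. This has two consequences.

\smallskip
(A) \emph{For each $F\in\PP$ there is $G\in\GG_N$ with $\mathbf m(G)=\mathbf m(F)$ and $H(G)\le H(F)$.} Consider the lower semicontinuous function $g\mapsto\int e^g-\int Fg$ on $V_N$. If it were bounded above along a sequence with $\|g_m\|\to\infty$, we would get both $\omega<0$ almost everywhere and $\int F\omega\ge0$. It therefore has a minimiser $g$. The Euler--Lagrange equation says that $G=e^g$ has the mass and the moments of $F$. Then $H(F)-H(G)=\int F\log(F/G)\ge0$.

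\smallskip
(B) \emph{The sets $\{G\in\GG_N:\ E(G)\le L,\ H(G)\le L\}$ are compact.} Let $e^{g_m}$ belong to such a set. If $\|g_m\|\to\infty$, a subsequence of $e^{g_m}$ tends to $0$ almost everywhere. This is impossible for a uniformly integrable and tight sequence of probability densities. So a subsequence of $g_m$ converges to some $g$, and $\int e^g<\infty$ by Fatou's lemma. The mass, $E$ and $H$ are continuous at such a $g$.

\medskip\noindent{\it Step 2. The approximate solutions.}
We look for $F^N_t\in\GG_N$ such that
\begin{equation}\label{eq:gal}
\forall\,\phi\in V_N,\quad\frac d{dt}\int F^N_t\phi=\QQ_\phi(F^N_t),\qquad\mathbf m(F^N_0)=\mathbf m(F_0).
\end{equation}
For $N=0$ this is the Gaussian closure. By Lemma~\ref{lem:K} and (A), \eqref{eq:gal} is a Cauchy problem for a smooth vector field on $\Omega_N$, with $E(F^N_0)=E(F_0)$ and $H(F_0^N)\le H(F_0)$. Since $\log F^N_t\in V_N$,
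$$
\frac d{dt}H(F^N_t)=\QQ_{\log F^N_t}(F_t^N)=-\DD(F^N_t).
$$
Proposition~\ref{prop:growth} therefore applies. With \eqref{eq:gibbs}, it bounds $E(F_t^N)$, $H(F^N_t)$ and $\int_0^t\DD(F^N)$ on bounded time intervals, uniformly in $N$. By (B), the solution $F^N$ is global.

\medskip\noindent{\it Step 3. The limit.}
Lemma~\ref{lem:stab} and a diagonal extraction give a weakly continuous $F:[0,\infty)\to\PP$ which satisfies \eqref{eq:weak}. Its initial value has the same moments as $F_0$ against every $\phi_i$, so it equals $F_0$. Inequality \eqref{eq:H} follows from (b) and (c) for almost every $t_0$, and from (c) and $H(F^N_0)\le H(F_0)$ for $t_0=0$. Finally $F\in L^2_{loc}([0,\infty);L^2)$ by \eqref{eq:key}. \qed

\subsection{Proof of Theorem~\ref{thm:shape}}

For $F^{(\lambda)}:=\lambda^{-2n}F(\cdot/\lambda)$, a change of variables gives
\begin{equation}\label{eq:dil}
\begin{gathered}
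\QQ_\phi(F^{(\lambda)})=\lambda^{-2n}\QQ_{\phi(\lambda\cdot)}(F),\qquad\DD(F^{(\lambda)})=\lambda^{-2n}\DD(F),\\
H(F^{(\lambda)})=H(F)-2n\log\lambda .
\end{gathered}
\end{equation}
In particular \eqref{eq:scaling} preserves weak solutions. We prove (2) first.

\medskip\noindent{\it Step 1. Distance to the Gaussians.}
Suppose that (2) fails. After rescaling, there are weak solutions $F^m$ with $E(F^m_0)\le1$ and $\int_1^2\operatorname{dist}_{L^1}(F^m_t,\GG)\,dt\to0$. By \eqref{eq:bounds} and \eqref{eq:dyadic}, Lemma~\ref{lem:stab} applies on $[1,2]$. The limit $F$ satisfies \eqref{eq:weak}, and \eqref{eq:H} for almost every $t_0$.

The set $\GG$ is closed in $L^1$, so $F_t=G_{\eps(t)}$ for almost every $t$, where $\eps_j(t)=\eps_j(F_t)$. By continuity this holds for all $t$, and \eqref{eq:weak} with $\phi=J_j$ shows that $\eps$ is $C^1$. Equation \eqref{eq:main} then holds pointwise and reads
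\begin{equation}\label{eq:gauss}
\sum_j\frac{\dot\eps_j}{\eps_j^2}\,(J_j-\eps_j)=\frac{\QQ(G_\eps)}{G_\eps}.
\end{equation}
Fix $t$ and let $f=G_\eps^s(x,\cdot)$. Uniformly in $s$,
$$
|\nabla_v^2f|\le C(1+|Z|^2)f,\qquad|a*f|\le C\frac{e^{-c|x|^2}}{1+|v|}.
$$
By \eqref{eq:Q} and the invariance of $G_\eps$, the right-hand side of \eqref{eq:gauss} is $o(|Z|^2)$ as $|Z|\to\infty$. Hence $\dot\eps_j=0$ for every $j$, and $H(F_t)$ is constant. This contradicts \eqref{eq:H}, because $\DD(F_t)>0$ by \eqref{eq:key}.

\medskip\noindent{\it Step 2. Approximate profiles.}
We obtain steady states in self-similar variables from an invariant convex set, as is done for granular gases in \cite{GPV}. Let
$$
\mathcal R_\phi(F):=\QQ_\phi(F)-\frac1{2n}\int F\,Z\cdot\nabla\phi ,
$$
and consider the flow \eqref{eq:gal} with $\mathcal R_\phi$ in place of $\QQ_\phi$. Along this flow, by \eqref{eq:key},
\begin{equation}\label{eq:ss}
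\frac{dH}{dt}=1-\DD,\qquad\frac{dE}{dt}\le C\DD^{1-1/n}-\frac En .
\end{equation}
Hence $\frac d{dt}(H+E)\le C-\frac\kappa2e^H-\frac En$. This is negative whenever $H+E\ge L$, for some $L$ independent of $N$, which we take larger than the value of $H+E$ at a fixed Gaussian.

By (A), the entropy of $G\in\GG_N$ is the minimum of $H$ over the elements of $\PP$ with the same moments. So $\Omega_N$ is convex and $H+E$ is a convex function on it. By \eqref{eq:gibbs} and (B), the set $\{H+E\le L\}\subset\Omega_N$ is compact. It is also nonempty, convex and forward invariant.

Brouwer's theorem gives a fixed point of the time-$t$ map for every $t>0$. Letting $t\to0$, we obtain a stationary point $\Gamma_N\in\GG_N$. By \eqref{eq:ss}, $\DD(\Gamma_N)=1$ and $E(\Gamma_N)\le C$.

\medskip\noindent{\it Step 3. The self-similar solution.}
By Lemma~\ref{lem:compact}, a subsequence of $\Gamma_N$ converges in $L^1$ to some $\Gamma\in\PP$, with $\DD(\Gamma)\le1$ and $\mathcal R_{\phi_i}(\Gamma)=0$ for all $i$. By density, $\mathcal R_\phi(\Gamma)=0$ for every invariant $\phi\in C^\infty_c$.

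Let $F_t:=\Gamma^{(\lambda)}$ with $\lambda=(1+t)^{1/(2n)}$. By \eqref{eq:dil}, $F$ satisfies \eqref{eq:weak}. Moreover $H(F_t)=H(\Gamma)-\log(1+t)$ and $\DD(F_t)\le(1+t)^{-1}$, which gives \eqref{eq:H}. So $F$ is a weak solution, and $\Gamma\notin\GG$ by Step 1. \qed

\end{document}
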